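# Residual Representations and Cuspidal Automorphic Modules of Classical Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Zhang proved that a cuspidal representation of an orthogonal or unitary group with generic Arthur parameter is recovered by a twisted automorphic descent, granting their Generic Summand Conjecture and the local Gan–Gross–Prasad conjecture. The key step, the reciprocal non-vanishing of Bessel periods, rests on the local and global theory of a Rankin–Selberg integral. We prove both results in the same generality without local zeta integrals, and in particular without an unramified computation. One direction of the global Gan–Gross–Prasad conjecture follows.

## 1. Introduction

Let $G$ be a special orthogonal or unitary group over a number field $F$, not necessarily quasi-split, and let $\pi$ be a cuspidal representation of $G$. The endoscopic classification ([A], [Mok], [KMSW]) attaches an Arthur parameter to $\pi$, but does not construct the automorphic forms in $\pi$. Arthur and Schmid asked for such a construction.

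For a generic parameter $\tau$, Jiang and Zhang [JZ] gave one by extending the descent of Ginzburg, Rallis and Soudry [GRS]. They take an auxiliary cuspidal representation $\sigma$, form the residue at $s=\frac12$ of the Eisenstein series induced from $\tau\otimes\sigma$, and take a Bessel coefficient. Their main theorem [JZ, Theorem 7.1] identifies the result with $\pi$, up to an outer automorphism, under two conjectures recalled in §2.2. Its heart is the reciprocal non-vanishing of Bessel periods [JZ, Theorem 5.3], whose proof also gives one direction of the global Gan–Gross–Prasad conjecture [JZ, Theorem 5.7]. We reprove these three results as Theorems 6.2, 5.1 and 5.2.

The proof in [JZ] factors a global zeta integral into an Euler product. It then needs the unramified computation [JZ, Theorem 4.8], which is referred to a separate work with Soudry. It also needs the continuation and non-vanishing of the ramified and archimedean zeta integrals. We use none of these. Ramified intertwining operators have to be controlled only in the application to $L$-values.

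The closest earlier method is that of Ginzburg, Jiang and Rallis [GJR], who paired a residue at $s=1$ with a residue at $s=\frac12$. Ichino and Yamana [IY] carried this out for $\mathrm U_{n+1}\times\mathrm U_n$ with regularized periods. Haan [H] did so for Fourier–Jacobi periods, and stressed that a local vanishing lemma replaces the unramified computation. We take from these works the two residues and the use of local vanishing. Their goal is the central $L$-value, for which trace formulas give stronger results in the unitary case ([BPCZ], [BPC]). What is new here, to our knowledge, is an $L^2$ argument that replaces truncation and also yields the non-vanishing of the descent.

### 1.1. Main ideas of the proof

Write $B$ for Bessel coefficients. Let $\mathcal E^+$ be the residue at $1$ of the Eisenstein series $\mathrm E(s)$ induced from $\tau\otimes\pi$. It is nonzero because $L(s,\tau\times\tau^\vee)$ has a pole. Let $\mathcal E^-$ be the residue at $\frac12$ attached to $\tau\otimes\sigma$. Given the bottom arrow in the following diagram, we want the diagonal one.

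$$
\begin{matrix}
\mathcal E^+&\xrightarrow{\ B\ }&\mathcal E^-\\
\uparrow&\swarrow&\uparrow\\
\pi&\xrightarrow{\ B\ }&\sigma
\end{matrix}
$$

There are three steps.

1. The $\sigma$-part of the constant term of $B\mathcal E^+$ is nonzero and has the single exponent $-\frac12$. An $L^2$ function with this property cannot be orthogonal to $\mathcal E^-$.
2. After applying one Hecke operator, $B\mathrm E(s)$ lies in $L^2$ for $\operatorname{Re}s>\frac12$. Its residue is not orthogonal to $\mathcal E^-$, so neither is the family itself for $\operatorname{Re}s$ large.
3. There the pairing unfolds, and it vanishes unless $B\mathcal E^-$ pairs with $\pi$.

### 1.2. Structure of the paper

Section 2 fixes notation and recalls standard facts. Section 3 treats constant terms and square-integrability, and Section 4 the unfolding. Section 5 proves the reciprocal non-vanishing, and Section 6 the main theorem. Two local lemmas are proved in the appendices.

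## 2. Bessel Coefficients and Eisenstein Series

### 2.1. Classical groups and Bessel coefficients

Let $E$ be $F$ or a quadratic extension of $F$. For a non-degenerate quadratic or Hermitian space $V$ over $E$, let $G(V)$ be the identity component of its isometry group. General linear groups are taken over $E$, and $\nu=|\det|_E$. We write $[G]=G(F)\backslash G(\mathbb A)$ and $\langle f,f'\rangle=\int_{[G]}f\bar f'$. An *automorphic function* is a smooth function of uniform moderate growth on $[G]$.

Let $V_k$ be $V$ with $k$ hyperbolic planes added, or removed if $k<0$. An isotropic subspace $Y$ of dimension $k$ has stabilizer $P_Y=P_k$, with unipotent radical $U_Y$ and Levi subgroup $M_k=\mathrm{GL}_k\times G(V_{-k})$. Its modulus character is

$$\delta_{P_k}=\nu^{\dim V-k}\ \text{ (unitary)},\qquad \delta_{P_k}=\nu^{\dim V-k-1}\ \text{ (orthogonal)}.\tag{2.1}$$

A pair $(\mathbf V,\mathbf W)$ is *relevant of depth $d$* if
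$$\mathbf V=(Z\oplus Z^*)\perp Ee\perp\mathbf W,$$
where $e$ is anisotropic and $Z,Z^*$ are isotropic with dual bases $e_1,\dots,e_d$ and $e_{-1},\dots,e_{-d}$. Put $e_{d+1}=e$ and $Z_i=\operatorname{span}(e_1,\dots,e_i)$. Let $N$ be the unipotent radical of the stabilizer of $Z_1\subset\dots\subset Z_d$. Fix a non-trivial character $\psi_E$ of $E\backslash\mathbb A_E$ and set

$$\psi(n)=\psi_E\Big(\sum_{i=1}^d(ne_{i+1},e_{-i})\Big),\qquad Bf(h)=\int_{[N]}f(nh)\overline{\psi(n)}\,dn\quad(h\in[G(\mathbf W)]).$$

Let $\Pi$ be an invariant space of automorphic functions on $[G(\mathbf V)]$, and $\Sigma$ a space of cusp forms on $[G(\mathbf W)]$. We write

$$\Pi\sim\Sigma\quad\text{if}\quad\langle Bf,\varphi\rangle\ne0\ \text{ for some }f\in\Pi,\ \varphi\in\Sigma .$$

This says that the bilinear Bessel period of $(\Pi,\bar\Sigma)$ is nonzero.

The space $B\Pi$ does not depend on $\psi_E$, as one sees by conjugating by the diagonal torus of $\mathrm{GL}(Z)$. In the orthogonal case, the map that is $-1$ on $\mathbf W^\perp$ and $1$ on $\mathbf W$ preserves $(N,\psi)$ and has determinant $-1$. Let $\varepsilon$ denote the outer automorphism of whichever group is even orthogonal. Then

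$$(B\Pi)^\varepsilon=B\Pi\ \ (\dim\mathbf W\text{ even}),\qquad B(\Pi^\varepsilon)=B\Pi\ \ (\dim\mathbf V\text{ even}).\tag{2.2}$$

So $\sim$ is insensitive to outer twists, including the twist $\sigma'$ of [JZ]. By Witt's theorem it is also independent of the chosen decomposition.

Let $\mathcal M_{k+1}=\mathrm{GL}_k\ltimes E^k$ be the mirabolic group. For $0\le j\le k$, the *$j$-th coefficient* of a smooth function on $[\mathcal M_{k+1}]$ is its Fourier coefficient along the unipotent radical of type $(j,1,\dots,1)$, for the character $\psi_E(\sum_{i>j}n_{i,i+1})$. The $0$-th is the Whittaker coefficient, and the $k$-th is the constant term along $E^k$. Fourier expansion along successive columns gives:

**(F)** If the coefficients with $j<k$ vanish identically, the function equals its $k$-th coefficient.

If $Y$ is isotropic of dimension $k$ and orthogonal to $e$, put $U'_Y=U_Y\cap G(e^\perp)$. Then $\mathrm{GL}(Y)U_Y/U_Y'$ is the group $\mathcal M_{k+1}$ acting on $Y\oplus Ee$. In particular, $Bf$ is the Whittaker coefficient of the constant term of $f$ along $U'_Z$.

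### 2.2. Arthur parameters and the two conjectures

Cuspidal representations are irreducible and come with a fixed realization. A *generic parameter* of $G(V)$ is a sum $\tau=\tau_1\boxplus\dots\boxplus\tau_r$ of distinct conjugate self-dual cuspidal representations of $\mathrm{GL}_{a_i}$ of the appropriate sign. Here $a=\sum a_i$ equals $\dim V$, except in the odd orthogonal case, where $a=\dim V-1$ and all $a_i$ are even. For unitary groups we use standard base change. The split $\mathrm{SO}_2$ has no such parameter.

By [JS] and [LRS]:

**(B)** The exponents of $\tau_{i,v}$ have absolute value less than $\frac12$. At unramified places they have absolute value at most $\frac12-\frac1{a_i^2+1}$.

As in [JZ, §§2.2, 3.1], the endoscopic classification is the framework of the statements. We use it in the following form.

**(A)** Suppose that the Satake parameters of cuspidal representations $\pi,\pi'$ of $G(V)$ transfer to those of $\tau$ almost everywhere. Then $\pi_v$ and $\pi'_v$ lie in one generic $L$-packet attached to $\tau_v$, for every $v$. In the even orthogonal case we may first have to replace $\pi'$ by $\pi'^\varepsilon$.

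Theorem 5.1 does not use (A). The following two hypotheses are used only in Theorem 6.2.

**Conjecture 2.1** (Generic Summand, [JZ, Conjecture 2.3]). *A cuspidal $\pi$ of $G(V)$ with generic parameter has a realization such that $\pi\sim\sigma$, for some relevant pair $(V,W)$ and some cuspidal $\sigma$ with generic parameter.*

**Conjecture 2.2** (Local Gan–Gross–Prasad, [GGP], [JZ, Conjecture 3.1]). *For a relevant pair over $F_v$, the dimensions of the spaces of Bessel functionals, summed over a generic $L$-packet of $G(V)\times G(W)$, add up to at most one.*

Both statements are slightly weaker than those in [JZ].

### 2.3. Eisenstein series and residues

From now on $(V,W)$ is relevant of depth $\ell$. The cuspidal representations $\pi$ of $G(V)$ and $\sigma$ of $G(W)$ have generic parameters $\tau$ and $\tau'$. We discard the trivial case $a=0$. Then $\ell<a$, and the pairs $(V_a,W_a)$ and $(W_a,V)$ are relevant of depths $\ell$ and $a-\ell-1$.

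Let $(V^\circ,\xi,x)$ be $(V,\pi,1)$ or $(W,\sigma,\frac12)$, and put $\mathbf x=(x,\dots,x)\in\mathbb C^r$. Let $Q\subset P_a\subset G(V^\circ_a)$ be the parabolic subgroup with Levi subgroup $\prod\mathrm{GL}_{a_i}\times G(V^\circ)$. For a flat section $\phi$ of
$$\tau_1\nu^{s_1}\times\dots\times\tau_r\nu^{s_r}\rtimes\xi,$$
let $\mathrm E(\phi,s)$ be the Eisenstein series and $M(w,s)$ the intertwining operators. Here $w$ runs over signed permutations, and may replace $\xi$ by $\xi^\varepsilon$, which is harmless by (2.2).

We use the following facts from [MW95, II.1, II.2, IV.1, IV.3]. By [L], the series and operators extend continuously to smooth sections, locally uniformly in $s$.

**(E1)** $M(w,s)$ is a product of rank-one operators in the variables $s_i\pm s_j$ ($i<j$) and $s_i$. The variable $s_i$ occurs exactly when $w$ changes its sign. Since the $\tau_i$ are distinct, operators of the first kind are holomorphic in the closed right half-plane. On each $K$-type, those of the second kind have there finitely many poles, all simple, real and positive. On each $K$-type both kinds are bounded in vertical strips of this half-plane, away from the poles. A polynomial that clears the poles of all $M(w,s)$ near a point also clears those of $\mathrm E(\phi,s)$.

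**(E2)** Put $a_I=\sum_{i\in I}a_i$. The constant term $\mathrm E(\phi,s)_{P_k}$ is a sum, over the sets $I$ with $a_I=k$ and over choices of signs, of Eisenstein series on $M_k$. They are formed from the sections $M(w,s)\phi$ of
$$\Big(\mathop{\times}_{i\in I}\tau_i\nu^{\pm s_i}\Big)\otimes\Big(\mathop{\times}_{i\notin I}\tau_i\nu^{s_i}\rtimes\xi\Big).$$

**(E3)** Call $\beta$ a *test function* if it is entire on $\mathbb C^r$ and rapidly decreasing in vertical strips. Fix $c$ deep in the positive chamber and include $(2\pi i)^{-r}$ in $ds$. Then
$$\theta_{\beta,\phi}=\int_{\operatorname{Re}s=c}\beta(s)\mathrm E(\phi,s)\,ds$$
is the sum over $Q(F)\backslash G(V^\circ_a)(F)$ of a rapidly decreasing function on $Q(F)U_Q(\mathbb A)\backslash G(V^\circ_a)(\mathbb A)$. Even the sum of absolute values is rapidly decreasing. Such pseudo-Eisenstein series, for all cuspidal data, span a dense subspace of $L^2$, and
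$$\langle\mathrm E(\phi,s),\theta_{\beta',\phi'}\rangle=\sum_w\overline{\beta'(-w\bar s)}\,\langle M(w,s)\phi,\phi'\rangle .$$

By (E1) we may define
$$\mathcal E(\phi)=\lim_{s\to\mathbf x}\prod_i(s_i-x)\,\mathrm E(\phi,s).$$
The space of these residues is denoted by $\mathcal E^+$ if $\xi=\pi$ and by $\mathcal E^-$ if $\xi=\sigma$. The latter is the representation $\mathcal E_{\tau\otimes\sigma}$ of [JZ]; we do not assume that it is nonzero. Using only the $\tau_i$ with $i\in J$, whose sum we call $\tau_J$, gives spaces $\mathcal E^\pm_J$.

Realize $\tau$ by Eisenstein series on $\mathrm{GL}_a$ at the point $0$. As the $\tau_i$ are distinct, the inducing section is recovered as the $\otimes\tau_i$-component of the constant term. Only those $w$ that change every sign contribute to $\mathcal E(\phi)$. This has two consequences.

**(R1)** As a function on $G(V^\circ_{a-j})$, the constant term $\mathcal E(\phi)_{P_j}$ lies in the sum of the $\mathcal E^\pm_J$ with $a_J=a-j$. For $j=a$, as a function on $M_a$, it lies in $\delta_{P_a}^{1/2}\nu^{-x}\tau\,\widehat\otimes\,\xi$.

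**(R2)** All cuspidal exponents of $\mathcal E^\pm_J$ are negative, so it is square-integrable [MW95, I.4.11]. Hence, at almost every place, a given nonzero vector generates the irreducible unramified subquotient of $\nu^x\tau_{J,v}\rtimes\xi_v$.

**Lemma 2.3.** *The constant term of $\mathcal E^+$ along $P_a$ is nonzero.*

*Proof.* Let $w$ be the shortest element that changes every sign, and $S$ a large finite set of places. At $v\in S$ choose $\phi_v$ whose restriction to the cell of $w$ has compact support modulo $Q$. We can arrange that the local intertwining integral at the identity is entire and nonzero at $\mathbf 1$.

By the Gindikin–Karpelevich formula, the other places contribute $\prod_iL^S(s_i,\tau_i\times\tau^\vee)$ times a ratio of Euler products with arguments near $2$ or $3$. These converge absolutely by (B). The $i$-th factor has a simple pole at $s_i=1$. So the residue of $M(w,s)\phi$ is nonzero. ∎

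**Lemma 2.4.** *Let $\xi=\sigma$, let $\phi$ be $K$-finite, and let $f\in L^2([G(W_a)])$. If $\langle\theta_{\beta,\phi},f\rangle=\lambda\,\beta(\mathbf x)$ for all test functions $\beta$, then $\langle\mathcal E(\phi),f\rangle=\lambda$.*

*Proof.* Let $h$ be holomorphic near $\mathbf x$ and of polynomial growth on the set $\operatorname{Re}s_1=\dots=\operatorname{Re}s_r\in[\frac12,1]$. Then
$$\int_{\operatorname{Re}s_i=\frac12+\frac1T}h(s)\prod_i\frac{e^{T(s_i^2-1/4)}}{s_i-\frac12}\,ds\longrightarrow h(\mathbf x)\qquad(T\to\infty).\tag{2.3}$$
For constant $h$, shift to $\operatorname{Re}s=0$. On the given contour each exponential is $O(e^{-T(\operatorname{Im}s_i)^2})$, so $h-h(\mathbf x)$ contributes $O(T^{-1/2}\log^{r-1}T)$.

Choose an even real polynomial $b$ with $b(\frac12)=1$ that vanishes at the other poles in (E1). Put
$$\beta_T(s)=\prod_ib(s_i)e^{T(s_i^2-1/4)},\qquad\theta_T=\theta_{\beta_T,\phi}.$$
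By (E3),
$$\|\theta_T\|^2=\int\beta_T(s)^2\sum_w\langle M(w,s)\phi,\phi\rangle\,ds,\qquad\langle\theta_T,\theta'\rangle=\int\beta_T(s)\langle\mathrm E(\phi,s),\theta'\rangle\,ds$$
for every pseudo-Eisenstein series $\theta'$.

By (E1) both contours can be moved, within the closed chamber, to the diagonal. Then (2.3) shows that $\|\theta_T\|$ is bounded and that $\langle\theta_T,\theta'\rangle\to\langle\mathcal E(\phi),\theta'\rangle$. So $\theta_T\to\mathcal E(\phi)$ weakly, while $\langle\theta_T,f\rangle=\lambda$ for all $T$. ∎

### 2.4. A local restriction on Bessel models

Let $v$ be finite. When we say that a cuspidal support *contains* certain characters, we count multiplicities and allow each character to be inverted. If the group is unitary and $v$ splits, it is a general linear group; then $\rtimes$ means $\times$ and no inversion is allowed.

**Lemma 2.5.** *Let $(\mathbf V,\mathbf W)$ have depth $d$, and let $\Pi$ be an irreducible representation of $G(\mathbf V)(F_v)$.*

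1. *Suppose $\Pi$ is a subquotient of $\chi_1(\det_2)\times\dots\times\chi_b(\det_2)\rtimes\Pi_0$, with $\chi_i$ unramified and $\Pi_0$ of finite length. Then the cuspidal support of every irreducible subquotient of the twisted Jacquet module $\Pi_{N,\psi}$ contains $\chi_1,\dots,\chi_b$.*
2. *Suppose $\Pi$ is a subquotient of a representation induced from a character of the stabilizer of a flag with at most $2d$ successive quotients. Then $\Pi_{N,\psi}=0$.*

The proof is in Appendix A.

## 3. Constant Terms of Bessel Coefficients

### 3.1. Exchange of roots

This subsection is a form of the tower property of [GRS, Chapter 7].

Let $(\mathbf V,\mathbf W)$ have depth $d$, let $Y\subset\mathbf W$ be isotropic of dimension $k$, and put $X=Y\oplus Z$. After taking constant terms along $U'_X$, we work in the mirabolic subgroup of $\mathrm{GL}(X\oplus Ee)$. Let $N_0$ be the upper unitriangular group for $e_1,\dots,e_{d+1}$. For $0\le i\le d$ put
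$$C_i=N_0\prod_{1\le j<i}A_j\prod_{i<j\le d}A'_j,\qquad\text{where}\quad A_j=\operatorname{Hom}(Y,Ee_j),\quad A'_j=\operatorname{Hom}(Ee_{j+1},Y).$$
Extend $\psi$ from $N_0$ trivially over the other factors.

The $(C_dA_d,\psi)$-coefficient of $f_{U'_X}$ is $(Bf)_{P_k}$. Let $Df$ be its $(C_0,\psi)$-coefficient. It restricts to a function on $[\mathcal M_{k+1}\times G(\mathbf W_{-k})]$, where $\mathcal M_{k+1}=\mathrm{GL}(Y)\ltimes A'_0$. Comparing the groups of integration, we see that

$$\text{the $j$-th coefficient of $Df$ is }B(f_{P_j}),\text{ formed for the pair }(\mathbf V_{-j},\mathbf W_{-k}).\tag{3.1}$$

**Proposition 3.1.** *Let $\mathcal V$ be a smooth representation of $G(\mathbf V)(\mathbb A)$ which, at each finite level, is Fréchet of moderate growth. For each $f\in\mathcal V$ there is $f'\in\mathcal V$, and for each $f'$ there is $f$, such that*
$$(Bf)_{P_k}(m)=\nu(m)^{-d}\,Df'(m),\qquad m\in(\mathrm{GL}_k\times G(\mathbf W_{-k}))(\mathbb A),$$
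*holds under every continuous equivariant map from $\mathcal V$ to automorphic functions.*

*Proof.* For $d=0$ take $f'=f$. Otherwise fix $1\le i\le d$. The groups $A_i$ and $A_i'$ normalize $(C_i,\psi)$, and $\psi([u,u'])$ puts them in duality. Let $f_A$ and $f_{A'}$ be the coefficients along $C_iA_i$ and $C_iA_i'$. Fourier expansion along $A'_i$, followed by integration over $[A_i]$, gives
$$f_A(m)=\int_{A_i(\mathbb A)}f_{A'}(um)\,du=\nu(m)^{-1}\int_{A_i(\mathbb A)}f_{A'}(mu)\,du .$$

Let $\eta$ be a Schwartz function on the inverse image of $A_i'(\mathbb A)$ in $G(\mathbf V)(\mathbb A)$, and let $\hat\eta$ be its Fourier transform on $A_i(\mathbb A)$. Both act on $\mathcal V$ by convolution. We have $(\eta f_1)_{A'}(mu)=\hat\eta(u)(f_1)_{A'}(mu)$, and hence
$$(\eta f_1)_A(m)=\nu(m)^{-1}(\hat\eta f_1)_{A'}(m).$$
By the Dixmier–Malliavin theorem [DM], every vector is a finite sum of vectors $\eta f_1$, and also a finite sum of vectors $\hat\eta f_1$.

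Apply this for $i=d,\dots,1$, noting that $C_iA'_i=C_{i-1}A_{i-1}$ for $i\ge2$ and $C_1A'_1=C_0$. ∎

By (2.1), on $\mathrm{GL}_k$ we have
$$\nu^{-d}\,\delta^{1/2}_{P_k\subset G(\mathbf V)}=\nu^{1/2}\,\delta^{1/2}_{P_k\subset G(\mathbf W)}.\tag{3.2}$$
So in the term $j=k$ of (3.1), normalized exponents are raised by $\frac12$.

### 3.2. A square-integrable family

We remove growing terms by a Hecke operator, a device familiar from [KR] and [MV]. Recall from [BD] that a regular function on the variety of cuspidal supports acts on every smooth representation, compatibly with parabolic induction and Jacquet modules. At a fixed level it acts by a finite combination of translations.

Fix a finite place $v$ such that $E_v$ is a field and $\tau_v,\sigma_v$ are unramified. Let $\varpi$ be a uniformizer of $E_v$ and $q=|\varpi|^{-1}$. Define an element $z_s$ of the Bernstein centre of $G(W_a)(F_v)$ as follows. On a cuspidal support whose unramified $\mathrm{GL}_1$-factors are $\chi_1,\chi_2,\dots$, its value is
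$$\prod_{j,\pm}\ \prod_i\ \prod_{\mu}\big(\chi_j^{\pm1}(\varpi)-(\mu\nu^{s_i+1/2})(\varpi)\big),$$
where $\mu$ runs over the Satake characters of $\tau_{i,v}$. This is a polynomial in the $q^{-s_i}$.

By (B), the characters $\mu\nu^{3/2}$ have exponent greater than $1$. Those in the cuspidal support of $\nu^{-1/2}\tau_v\rtimes\sigma_v$ have exponent in $(-1,1)$. Therefore
$$z_{\mathbf 1}\text{ acts on }\nu^{-1/2}\tau_v\rtimes\sigma_v\text{ by a nonzero scalar.}\tag{3.3}$$

Take $\xi=\pi$ and put $\mathcal F_s=z_sB\mathrm E(\phi,s)$, a function on $[G(W_a)]$. Let $\mathcal U$ be the region where all $\operatorname{Re}s_i>\frac12$, with the singular hyperplanes of $\mathrm E$ and of the summands of its constant terms removed. It is connected.

**Proposition 3.2.** *The map $s\mapsto\mathcal F_s$ is holomorphic from $\mathcal U$ to $L^2([G(W_a)])$. For every test function $\beta$, the function $\beta(s)\|\mathcal F_s\|$ is integrable on $\operatorname{Re}s=c$.*

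*Proof.* Let $\Omega$ be a compact subset of $\mathcal U$, or the set $\operatorname{Re}s=c$. It suffices to bound $\|\beta(s)\mathcal F_s\|$ on $\Omega$ for every test function $\beta$. Let $\epsilon>0$ be the minimum of the $\operatorname{Re}s_i-\frac12$ on $\Omega$.

Write an element of a Siegel set as $h=ut\kappa$. Here $u$ lies in a compact subset of a minimal parabolic subgroup $P_{\min}$, and $\kappa\in K$. The coordinates of $t$, measured by $\nu$, satisfy $t_1\gg\dots\gg t_{\mathfrak r}\gg t_{\mathfrak r+1}=1$. (For a split even orthogonal group we use two such sets, exchanged by $\varepsilon$.) We will show that
$$\beta(s)\mathcal F_s(h)\ll\delta_{P_{\min}}(t)^{1/2}\,t_1^{-\epsilon/2},\tag{3.4}$$
which gives the $L^2$ bound. Call a term *negligible* if it is $O(t_1^{-n})$ for every $n$.

Fix a small $\eta>0$ and let $t_1$ be large. Call $j$ a *gap* if $t_j/t_{j+1}\ge t_1^\eta$. Gaps exist; let $k$ be the last one. An automorphic function differs negligibly from its constant term at a gap [MW95, I.2.10]. So we may replace $\mathcal F_s$ by its constant term along $P_k$.

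Apply Proposition 3.1 to the representation of continuous families of sections on $\Omega\times K$ that decrease rapidly in $s$, and to the family of $\kappa$-translates of $\beta(s)\phi$. This makes all estimates uniform in $s$ and $\kappa$. We obtain a family $\phi'$, and must estimate
$$z_s\big(\nu^{-\ell}D\mathrm E(\phi',s)\big)(m),$$
where $m$ is the $M_k$-component of $ut$ and $z_s$ acts through the Bernstein centre of $M_k$.

Conjugation by $m^{-1}$ contracts $A_0'$ by a positive power of $t_k$, and $t_k\gg t_1^\eta$. Integration by parts shows that the non-constant Fourier modes along $A_0'$ have negligible sum. By (3.1) we may therefore replace $D\mathrm E$ by $B(\mathrm E_{P_k})$.

Now use (E2) and (3.2). A summand with a plus sign at $i$ has the characters $\mu\nu^{s_i+1/2}$ in the cuspidal support of its $\mathrm{GL}_k$-part, so $z_s$ kills it. In every other summand the $\mathrm{GL}_k$-part is induced from the $\tau_i\nu^{1/2-s_i}$, whose exponents are at most $-\epsilon$.

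Replace these summands by their constant terms at the remaining gaps. We get finitely many eigenfunctions for the split centre of the resulting Levi subgroup, with normalized exponent at most $-\epsilon$ on each general linear block. The element $m$ differs from an element of this centre by an element of norm $O(t_1^{C\eta})$. Moderate growth gives the bound $\delta_{P_{\min}}(t)^{1/2}t_1^{-\epsilon+C'\eta}$, with $C'$ independent of $\eta$. For small $\eta$ this is (3.4). ∎

## 4. Bessel Periods of Pseudo-Eisenstein Series

The orbits below are those met in [GPSR] and [JZ, §4]. We need only a vanishing statement.

Let $\xi$ be $\pi$ or $\sigma$ and put $\mathbf V=V^\circ_a$. Let $(\mathbf V,\mathbf W)$ be relevant of depth $d<a$, so that $(\mathbf W,V^\circ)$ is relevant of depth $k=a-d-1$. Let $\Sigma$ be a cuspidal representation of $G(\mathbf W)$, or let $\mathbf W=W_a$ and $\Sigma=\mathcal E^-$. With $v$ as in §3.2, put $\mathcal O=\mathbb C[q^{\pm s_1},\dots,q^{\pm s_r}]$.

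**Proposition 4.1.** *If $\Sigma\not\sim\xi$, there is a nonzero $p\in\mathcal O$ such that $\langle B\theta_{p\beta,\phi},f\rangle=0$ for all $\beta$, all $\phi$ and all $f\in\Sigma$.*

*Proof.* Write $\theta_{\beta,\phi}=\sum_\gamma\Phi(\gamma\,\cdot)$ with $\gamma\in P_a(F)\backslash G(\mathbf V)(F)$. These cosets correspond to isotropic subspaces $X$ of dimension $a$. Put $R=G(\mathbf W)\ltimes N$.

The majorant in (E3) decreases rapidly along $[R]$. Indeed, let $h$ lie in a Siegel set of $G(\mathbf W)$ whose flag starts with the vector $y_1$. Then $(nh)^{-1}$ shrinks the rational vector $e_1\wedge\dots\wedge e_d\wedge y_1$ by $t_1^{-1}$.

So the period unfolds, with absolute convergence, into a sum over $R(F)$-orbits of subspaces $X$. Let $S\subset R$ be the stabilizer of $X$. The corresponding term is an integral over $S(\mathbb A)\backslash R(\mathbb A)$ of the values, on translates, of
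$$\lambda_X(\Phi,f)=\int_{[S]}\Phi(\gamma g)\,\overline{f(g)\psi(g)}\,d_lg .$$
This integral converges for all translates, since the majorants can be taken to be essentially invariant under right translation by compact sets. The form $\lambda_X$ is $S(\mathbb A)$-invariant up to a modulus character.

The ring $\mathcal O$ acts on the span of the translates of the sections $\beta\phi$. We show that one nonzero $p$ kills every $\lambda_X$.

*A local observation.* Let $1\le j\le a$, and let $\varpi_j$ be the scalar $\varpi$ in $\mathrm{GL}_j(E_v)$. Restricted to $P_a$, our sections form a sum of quotients of the principal series $\tau_{1,v}\nu^{s_1}\times\dots\times\tau_{r,v}\nu^{s_r}$ over $\mathcal O$, up to a fixed twist. Consider its Jacquet module of type $(j,a-j)$. By the geometric lemma, $\varpi_j$ satisfies on it a monic polynomial whose roots are nonzero constants times $q^{-\sum n_is_i}$, with $\sum n_i=j$. On the Jacquet module of $\Sigma$ along $P_j$, it satisfies a polynomial with constant roots. Taking a resultant, we get:

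(∗) *A pairing between these two Jacquet modules, which $\varpi_j$ multiplies by a constant, is killed by a nonzero element of $\mathcal O$ that depends only on $j$ and the constant.*

The constants below are values of modulus characters, and only finitely many occur.

*Orbits that do not contribute.* Let $n(x,y)$ be the Lie algebra element $u\mapsto(u,y)x-(u,x)y$. Let $X'$ be $X$ or $X^\perp$, and suppose that $X'\cap Z\ne0$ and $e\notin X'+Z$.

Take $i$ minimal with $X'\cap Z\subset Z_i$, and take $x\in X'\cap Z$ outside $Z_{i-1}$. Then $e_{i+1}\notin X'+Z_i$, so some $y\in X'^\perp\cap Z_i^\perp$ has $(e_{i+1},y)\ne0$. The elements $\exp n(bx,y)$, for $b\in\mathbb A_E$, lie in $N\cap U_X$, and $\psi$ is non-trivial on them. Hence $\lambda_X=0$.

Put $X_1=X\cap Z^\perp$. We always have $e\notin X+Z$, because $e$ is anisotropic. Also $X^\perp+Z=X_1^\perp$. So we may assume that
$$X\cap Z=0,\qquad\text{and either }X_1\perp e\ \text{ or }\ X^\perp\cap Z=0 .$$

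Choose a complement $X_0$ of $X_1$ in $X$. Working in $X_1^\perp/X_1$, extend $X_0$ to an isotropic complement of $Z^\perp$ that is orthogonal to $X_1$. The group $U_Z(F)\subset N(F)$ is transitive on isotropic complements of $Z^\perp$. So we may assume that
$$X_0\subset Z^*,\qquad X_1\subset Ee\perp\mathbf W.$$

Put $Y=X_1\cap\mathbf W$. The elements $\exp n(y,z)$, for $y\in Y$ and $z\in Z$, lie in $S\cap N$. They act trivially on $X^\perp/X$, the character $\psi$ is trivial on them, and they generate $\operatorname{Hom}(X_0,Y)\subset\mathrm{GL}(X)$. Therefore
$$\lambda_X\text{ is invariant under }\operatorname{Hom}(X_0,Y)\text{ acting on }\Phi\text{ alone.}\tag{4.1}$$

*Case $X_1\perp e$.* Here $X=Y\oplus X_0$ and $j=\dim Y\ge a-d\ge1$. The group $U_Y\subset G(\mathbf W)$ lies in $S\cap U_X$, and $\mathrm{GL}(Y)\subset S$. Together with (4.1), this shows that $\lambda_X$ is a pairing as in (∗).

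*Case $X_1\not\perp e$.* Here $X_0=Z^*$, $\dim Y=k$, and
$$X_1=Y\oplus E(e+e'),\qquad\mathbf W=(Y\oplus Y^*)\perp Ee'\perp V^\circ,$$
with $V^\circ$ identified with $X^\perp/X$. We have $S=S'\ltimes(S\cap N)$, where $S'=(\mathrm{GL}(Y)\times G(V^\circ))U_Y\subset G(\mathbf W)$.

Define $U'_Y$ using $e'$. It lies in $U_X$, and $S'/U'_Y=\mathcal M_{k+1}\times G(V^\circ)$. So $\lambda_X$ depends only on the $\xi$-component of the constant term $f_{U'_Y}$, which is a vector-valued function on $[\mathcal M_{k+1}]$. Let $\mathcal A$ be the space of these functions. Their Whittaker coefficients vanish, because $\Sigma\not\sim\xi$.

We use the functors of [BZ77, §3] for $\mathcal M_{k+1}(E_v)$. By (F), the other coefficients embed $\mathcal A$ in a sum of representations $(\hat\Phi^+)^{k-j}\Psi^+(\cdot)$ with $1\le j\le k$. Since $\Phi^-$ is exact, $\Phi^-\hat\Phi^+=\mathrm{id}$ and $\Phi^-\Psi^+=0$, we get $(\Phi^-)^k\mathcal A=0$.

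Hence the Bernstein–Zelevinsky filtration of $\mathcal A$ has only the quotients $(\Phi^+)^{k-j}\Psi^+\mathcal A_j$ with $1\le j\le k$. Up to a twist, $\mathcal A_j$ is a quotient of the Jacquet module of $\Sigma$ along $P_j$.

By Frobenius reciprocity, a quasi-invariant pairing with such a quotient comes from a pairing with $\mathcal A_j$. The latter is quasi-invariant under $\mathrm{GL}(Y_j)$ and invariant under $\operatorname{Hom}(X_1/Y_j,Y_j)$, where $Y_j\subset Y$ has dimension $j$. By (4.1) it is a pairing as in (∗). Going up the filtration, a product of $k$ nonzero elements of $\mathcal O$ kills $\lambda_X$. ∎

## 5. Reciprocal Non-vanishing of Bessel Periods

### 5.1. Statement and proof

**Theorem 5.1** (Reciprocal Non-vanishing). *Let $\pi$ and $\sigma$ be as in §2.3. Then $\pi\sim\sigma$ if and only if $\mathcal E^-\sim\pi$. Moreover, $\mathcal E^-\sim\pi'$ implies $\pi'\sim\sigma$ for every cuspidal representation $\pi'$ of $G(V)$.*

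*Proof.* Suppose that $\pi'\not\sim\sigma$. Proposition 4.1, with $\xi=\sigma$ and $\Sigma=\pi'$, gives
$$\int_{\operatorname{Re}s=c}p(s)\beta(s)\langle B\mathrm E(\phi,s),f\rangle\,ds=0$$
for all test functions $\beta$ and all $f\in\pi'$. So the meromorphic function $\langle B\mathrm E(\phi,s),f\rangle$ vanishes, and so does its residue. Thus $\mathcal E^-\not\sim\pi'$.

Now assume that $\pi\sim\sigma$.

*Step 1: the constant term of $B\mathcal E^+$.* We claim that $\mathcal E_J^+\not\sim\sigma$ when $J\neq\emptyset$. Given a nonzero vector in $\mathcal E^+_J$, choose a place $u$ at which (R2) applies and $G(V)$ is split. Let $\mu$ be a Satake character of $\tau_{J,u}$ with exponent at least $0$.

The unramified representation in (R2) has in its cuspidal support both $\mu\nu$, coming from $\tau_J$, and $\mu$, coming from $\pi$. It is therefore a subquotient of some $(\mu\nu^{1/2})(\det_2)\rtimes\Pi_0$. If the period were nonzero, Lemma 2.5(1) would put $\mu\nu^{1/2}$ in the cuspidal support of $\sigma_u$. This contradicts (B) for $\tau'$, and the claim follows.

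Apply Proposition 3.1 to $\mathcal E^+$ and the pair $(V_a,W_a)$, with $k=a$, and pair with $\varphi\in\sigma$ over $[G(W)]$. By (3.1), (R1) and the claim, the coefficients with $j<a$ vanish. So (F) gives, for $g\in\mathrm{GL}_a(\mathbb A_E)$,
$$\big\langle(Bf)_{P_a}(g\,\cdot),\varphi\big\rangle=\nu(g)^{-\ell}\big\langle B(f'_{P_a})(g\,\cdot),\varphi\big\rangle .$$

By (R1) and (3.2), the right side lies in $\delta_{P_a}^{1/2}\nu^{-1/2}\tau$, where $P_a\subset G(W_a)$. It is not always zero, by Lemma 2.3 and because $\pi\sim\sigma$. Thus the $\sigma$-component of the constant term along $P_a$ is a nonzero equivariant map
$$B\mathcal E^+\longrightarrow\nu^{-1/2}\tau\rtimes\sigma .$$
Choose $\phi$ such that $B\mathcal E(\phi)$ has nonzero image. By (3.3), so does $\mathcal F=z_{\mathbf 1}B\mathcal E(\phi)$.

*Step 2: pairing with $\mathcal E^-$.* Cauchy's formula, on a small circle in a generic complex line through $\mathbf 1$, expresses $\mathcal F$ as an integral of multiples of the $\mathcal F_s$ over a compact subset of $\mathcal U$. Hence $\mathcal F\in L^2$ by Proposition 3.2.

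Let $\theta_{\beta,\phi'}$ be a pseudo-Eisenstein series attached to $\sigma$. Unfolding it and using Step 1, we obtain by Fourier inversion
$$\langle\theta_{\beta,\phi'},\mathcal F\rangle=\lambda(\phi')\,\beta(\tfrac12,\dots,\tfrac12).$$
Here $\lambda(\phi')$ is the pairing of $\phi'$ with the image of $\mathcal F$, and it is nonzero for some $K$-finite $\phi'$. By Lemma 2.4, $\langle\mathcal F,f\rangle\ne0$ for some $f\in\mathcal E^-$.

So the holomorphic function $\langle\mathcal F_s,f\rangle$ is not identically zero on $\mathcal U$. As $\mathcal U$ is connected, it is not identically zero on $\operatorname{Re}s=c$.

*Step 3: unfolding.* Suppose that $\mathcal E^-\not\sim\pi$. Take $p$ from Proposition 4.1, with $\xi=\pi$ and $\Sigma=\mathcal E^-$. Write $z_s$ as a finite sum $\sum_np_n(s)z^{(n)}$, with $p_n\in\mathcal O$ and $z^{(n)}$ independent of $s$. By Proposition 3.2, for every test function $\beta$,
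$$\int_{\operatorname{Re}s=c}p(s)\beta(s)\langle\mathcal F_s,f\rangle\,ds=\sum_n\big\langle z^{(n)}B\theta_{pp_n\beta,\phi},f\big\rangle .$$
The right side vanishes, because $\mathcal E^-$ is stable under translation. This contradicts Step 2. ∎

### 5.2. One direction of the global Gan–Gross–Prasad conjecture

**Theorem 5.2** (Periods and Central Values). *If $\pi\sim\sigma$, then the complete $L$-function $L(s,\pi\times\bar\sigma)=L(s,\tau\times\tau'^\vee)$ is holomorphic and nonzero at $s=\frac12$.*

*Proof.* Holomorphy is part of Rankin–Selberg theory. By Theorem 5.1, $\mathcal E^-\ne0$. By (E1), the rank-one operator attached to $\tau_i\otimes\sigma$ therefore has a pole at $\frac12$, for every $i$.

On a factorizable section, this operator is given by
$$\frac{L(s,\tau_i\times\tau'^\vee)\,L^S(2s,\tau_i,\rho)}{L^S(s+1,\tau_i\times\tau'^\vee)\,L^S(2s+1,\tau_i,\rho)}\ \bigotimes_{v\in S}\frac{M_v(s)\phi_v}{L(s,\tau_{i,v}\times\tau_v'^\vee)},$$
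tensored with the spherical vector outside $S$. Here $\rho$ is the appropriate exterior square, symmetric square or Asai representation.

At $s=\frac12$ the local quotients are holomorphic by Lemma B.1. The two Euler products in the denominator converge absolutely, by [JS] and (B). The function $L^S(2s,\tau_i,\rho)$ has at most a simple pole. Hence $L(\frac12,\tau_i\times\tau'^\vee)\neq0$ for every $i$. ∎

## 6. Twisted Automorphic Descents and the Main Theorem

### 6.1. Cuspidality and parameters

The *twisted automorphic descent* is the space $\mathcal D(\tau;\sigma)=B\mathcal E^-$ of functions on $[G(V)]$.

**Proposition 6.1.** *The space $\mathcal D(\tau;\sigma)$ is cuspidal. The Satake parameters of each of its irreducible summands transfer to those of $\tau$ almost everywhere.*

*Proof.* Consider the constant term along $P_k\subset G(V)$, with $k\ge1$. By Proposition 3.1, (3.1), (F) and (R1), it suffices to show that $B\mathcal E^-_J=0$ on $G(V_{-k})$ whenever $a_J\ge a-k$.

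We have $a_J>\dim V-2k$. This is clear if $a=\dim V$. In the odd orthogonal case, equality is excluded by parity. So the depth $d$ of $(W_{a_J},V_{-k})$ satisfies
$$2d+1=\dim W+2a_J-\dim V+2k>\dim W+a_J .$$

Given a vector, choose a place $v$ at which (R2) applies and $G(W_a)$ is split. In the orthogonal case we also require the central characters of the $\tau_i$ to be trivial at $v$. The Satake characters coming from $\nu^{\pm1/2}\tau_{J,v}$ then group into blocks $\mu(\det_2)$. If the group is orthogonal and $a_J$ is odd, one character $\nu^{1/2}$ is left over, and it corresponds to the trivial representation of $\mathrm{SO}_3$.

Thus the unramified representation in (R2) is a subquotient of a representation induced from a character, for a flag with at most $a_J+\dim W\le2d$ successive quotients. Lemma 2.5(2) gives the vanishing.

Now let $\pi'$ be a summand, so that $\mathcal E^-\sim\pi'$. At an unramified place let $\mu_1,\dots,\mu_b$ be the inducing characters of $\pi_v$, where $b$ is the split rank of $G(V)$ at $v$. The unramified subquotient of $\nu^{1/2}\tau_v\rtimes\sigma_v$ is a subquotient of some
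$$\mu_1({\det}_2)\times\dots\times\mu_b({\det}_2)\rtimes\Pi_0.$$
By (R2) and Lemma 2.5(1), for almost all $v$ the cuspidal support of $\pi'_v$ contains $\mu_1,\dots,\mu_b$. There is no room for further characters, so $\pi'_v$ and $\pi_v$ have the same transfer. ∎

### 6.2. The main theorem

**Theorem 6.2** (Cuspidal Automorphic Modules). *Assume Conjectures 2.1 and 2.2. Let $\pi$ be a cuspidal representation of $G(V)$ with generic parameter $\tau$. Then there are a relevant pair $(V,W)$ and a cuspidal representation $\sigma$ of $G(W)$ with generic parameter such that*
$$\mathcal D(\tau;\sigma)\cong\begin{cases}\pi\oplus\pi^\varepsilon&\text{if $G(V)$ is even orthogonal and }\pi^\varepsilon\not\cong\pi,\\ \pi&\text{otherwise.}\end{cases}$$

*Proof.* This deduction follows [JZ, §7.1], except for the multiplicity argument. Conjecture 2.1 provides a realization of $\pi$ and a $\sigma$ with $\pi\sim\sigma$. By Proposition 6.1, the closure of $\mathcal D(\tau;\sigma)$ is a Hilbert sum of cuspidal representations. By Theorem 5.1, one of them is isomorphic to $\pi$. In the even orthogonal case, $\pi^\varepsilon$ also occurs, by (2.2).

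Let $\pi'$ be any irreducible subrepresentation of the closure. Then $\mathcal E^-\sim\pi'$, so $\pi'\sim\sigma$ by Theorem 5.1. By Proposition 6.1 and (A), after replacing $\pi'$ by $\pi'^\varepsilon$ if necessary, $\pi'_v$ and $\pi_v$ lie in the same packet for all $v$. Both have a Bessel functional with $\bar\sigma_v$, so Conjecture 2.2 gives $\pi'\cong\pi$.

Finally, suppose that some $\pi'$ has two independent embeddings in the closure. By Conjecture 2.2, the two resulting Bessel periods against $\sigma$ are proportional. So some nonzero linear combination of the embeddings has image $\pi''$ with $\pi''\not\sim\sigma$. This contradicts the preceding paragraph. ∎

## Appendix A. Local Bessel Modules

We prove Lemma 2.5. Part (1) is a weak form of the computations in [GRS, Chapter 5]. The use of an auxiliary supercuspidal representation to reduce to depth zero comes from [GGP, §15]. Part (2) is an elementary case of [MW87]. By exactness, we may replace $\Pi$ by the induced representation in both parts.

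*Proof of (1).* Put $\rho=\chi_1(\det_2)\times\dots\times\chi_b(\det_2)$ and $H=G(e^\perp)(F_v)$. Let $\Theta$ be the Zariski closed set of cuspidal supports of $H$ that contain $\chi_1,\dots,\chi_b$.

By Witt's theorem, $H$ has finitely many orbits on isotropic subspaces $X$ of dimension $2b$. If $X\perp e$, the stabilizer is parabolic. By (2.1), the orbit contributes $\nu^{1/2}\rho\rtimes A$ to $\Pi|_H$, for some smooth representation $A$.

Otherwise the stabilizer contains $\mathrm{GL}(Y)U_Y$, where $Y=X\cap e^\perp$, and it acts on $X$ through the mirabolic group. The restriction of $\rho$ to that group has a filtration with quotients $(\Phi^+)^{i-1}\Psi^+\rho^{(i)}$ [BZ77, 3.5]. On the inducing data of the $i$-th quotient, $\mathrm{GL}_{2b-i}$ acts by $\nu^{i/2}\rho^{(i)}$, and the unipotent radical of $P_{2b-i}\subset H$ acts trivially. By induction in stages and (2.1), this quotient contributes $\nu^{1/2}\rho^{(i)}\rtimes A$ for some smooth $A$.

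Thus $\Pi|_H$ has a finite filtration with quotients of the form $\nu^{1/2}\rho^{(i)}\rtimes A$, where $i\ge0$. For a general linear group, this follows directly from the Bernstein–Zelevinsky filtration of $\Pi$ and the Leibniz rule for derivatives.

By the Leibniz rule, $\nu^{1/2}\rho^{(i)}$ is glued from products whose $j$-th factor is $(\chi_j\nu^{1/2})(\det_2)$ or $\chi_j$. Either factor has $\chi_j$ in its cuspidal support. Hence every element of the Bernstein centre that vanishes on $\Theta$ acts nilpotently on $\Pi|_H$, and so on its Jacquet modules. This settles the case $d=0$.

Let $d>0$, and let $\sigma_0$ be an irreducible subquotient of $\Pi_{N,\psi}$. The Jacquet module $\Pi_{U'_Z}$ is a representation of $\mathcal M_{d+1}\times G(\mathbf W)$. The bottom piece of its Bernstein–Zelevinsky filtration, restricted to $\mathrm{GL}_d\times G(\mathbf W)$, is the tensor product of the Gelfand–Graev representation with $\Pi_{N,\psi}$.

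Choose a ramified supercuspidal representation $\rho_0$ of $\mathrm{GL}_d(E_v)$, ramified on both factors if $E_v$ is split. It is generic, so $\rho_0\otimes\sigma_0$ is a subquotient of the normalized Jacquet module of $\Pi|_H$. Its cuspidal support therefore lies in $\Theta$. Since $\rho_0$ is ramified, all the $\chi_j$ come from $\sigma_0$. ∎

*Proof of (2).* Suppose that $\Pi_{N,\psi}\ne0$. By the localization principle [BZ76, 6.9], $\psi$ is trivial on $N\cap P$ for some conjugate $P=MU$ of the inducing subgroup.

Write $\psi(\exp y)=\psi_E(\operatorname{tr}(uy))$, where $u\in\operatorname{Lie}G(\mathbf V)$ maps each of $e_1,\dots,e_d,e,e_{-d},\dots,e_{-1}$, except the last, to a nonzero multiple of the next. Let $\mathfrak q$ be the parabolic subalgebra with nilradical $\mathfrak n$. Then
$$u\in(\mathfrak n\cap\mathfrak p)^\perp=\mathfrak q+\mathfrak u,$$
so $u+y\in\mathfrak u$ for some $y\in\mathfrak q$. But
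$$(u+y)^{2d}e_1\equiv u^{2d}e_1\not\equiv0\pmod{Z_1^\perp},$$
whereas every element of $\mathfrak u$ has vanishing $2d$-th power. ∎

## Appendix B. Local Intertwining Operators

The following lemma is used only in Theorem 5.2. The argument is the standard one of [CKPSS, §11] and [JZ, Appendix B], but only holomorphy is needed.

**Lemma B.1.** *Let $M_v(s)$ be the standard intertwining operator on $\tau_{i,v}\nu^s\rtimes\sigma_v$. Then $L(s,\tau_{i,v}\times\tau_v'^\vee)^{-1}M_v(s)$ is holomorphic at $s=\frac12$.*

*Proof.* Write $\tau_{i,v}=\times_j\,\delta_j\nu^{\alpha_j}$ with $\delta_j$ tempered. By (A), $\sigma_v$ is a quotient of $\times_k\,\delta'_k\nu^{\beta_k}\rtimes\sigma_0$ with tempered data, where the $\delta_k'\nu^{\beta_k}$ and their conjugate duals are blocks of $\tau'_v$. (At a split place of a unitary group, only general linear blocks occur.) By (B), $|\alpha_j|<\frac12$ and $|\beta_k|<\frac12$.

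It suffices to treat the operator with $\sigma_v$ replaced by this induced representation. That operator is a product of operators for tempered data, in the variables
$$s+\alpha_j,\qquad 2s+\alpha_j+\alpha_{j'},\qquad s+\alpha_j\pm\beta_k .$$
At $s=\frac12$ the first two are positive, so the corresponding integrals converge.

The third is greater than $-1$ and belongs to a general linear group. In that range the operator divided by its Rankin–Selberg $L$-factor is holomorphic [MW89, §I]. These $L$-factors are distinct factors of $L(s,\tau_{i,v}\times\tau_v'^\vee)$, and the remaining factors have entire inverses. ∎

## References

[A] J. Arthur, *The Endoscopic Classification of Representations*, AMS Colloq. Publ. 61, 2013.

[BD] J. Bernstein (written by P. Deligne), Le « centre » de Bernstein, in *Représentations des groupes réductifs sur un corps local*, Hermann, 1984.

[BZ76] J. Bernstein and A. Zelevinsky, Representations of the group GL(n,F), where F is a non-archimedean local field, *Russian Math. Surveys* 31 (1976).

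[BZ77] J. Bernstein and A. Zelevinsky, Induced representations of reductive p-adic groups I, *Ann. Sci. ÉNS* 10 (1977).

[BPC] R. Beuzart-Plessis and P.-H. Chaudouard, The global Gan–Gross–Prasad conjecture for unitary groups II: From Eisenstein series to Bessel periods, arXiv:2302.12331.

[BPCZ] R. Beuzart-Plessis, P.-H. Chaudouard and M. Zydor, The global Gan–Gross–Prasad conjecture for unitary groups: the endoscopic case, *Publ. Math. IHÉS* 135 (2022).

[CKPSS] J. Cogdell, H. Kim, I. Piatetski-Shapiro and F. Shahidi, Functoriality for the classical groups, *Publ. Math. IHÉS* 99 (2004).

[DM] J. Dixmier and P. Malliavin, Factorisations de fonctions et de vecteurs indéfiniment différentiables, *Bull. Sci. Math.* 102 (1978).

[GGP] W. T. Gan, B. Gross and D. Prasad, Symplectic local root numbers, central critical L-values, and restriction problems in the representation theory of classical groups, *Astérisque* 346 (2012).

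[GJR] D. Ginzburg, D. Jiang and S. Rallis, On the nonvanishing of the central value of the Rankin–Selberg L-functions, *J. Amer. Math. Soc.* 17 (2004).

[GPSR] D. Ginzburg, I. Piatetski-Shapiro and S. Rallis, L-functions for the orthogonal group, *Mem. Amer. Math. Soc.* 128 (1997).

[GRS] D. Ginzburg, S. Rallis and D. Soudry, *The Descent Map from Automorphic Representations of GL(n) to Classical Groups*, World Scientific, 2011.

[H] J. Haan, Regularized periods and the global Gan–Gross–Prasad conjecture: the case of U(n+2r)×U(n), arXiv:2002.07773.

[IY] A. Ichino and S. Yamana, Periods of automorphic forms: the case of $(\mathrm U_{n+1}\times\mathrm U_n,\mathrm U_n)$, *J. Reine Angew. Math.* 746 (2019).

[JS] H. Jacquet and J. Shalika, On Euler products and the classification of automorphic representations I, II, *Amer. J. Math.* 103 (1981).

[JZ] D. Jiang and L. Zhang, Arthur parameters and cuspidal automorphic modules of classical groups, *Ann. of Math.* 191 (2020); arXiv:1508.03205.

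[KMSW] T. Kaletha, A. Minguez, S. W. Shin and P.-J. White, Endoscopic classification of representations: inner forms of unitary groups, arXiv:1409.3731.

[KR] S. Kudla and S. Rallis, A regularized Siegel–Weil formula: the first term identity, *Ann. of Math.* 140 (1994).

[L] E. Lapid, A remark on Eisenstein series, in *Eisenstein Series and Applications*, Progr. Math. 258, 2008.

[LRS] W. Luo, Z. Rudnick and P. Sarnak, On the generalized Ramanujan conjecture for GL(n), *Proc. Sympos. Pure Math.* 66, Part 2 (1999).

[MV] P. Michel and A. Venkatesh, The subconvexity problem for GL₂, *Publ. Math. IHÉS* 111 (2010).

[MW87] C. Mœglin and J.-L. Waldspurger, Modèles de Whittaker dégénérés pour des groupes p-adiques, *Math. Z.* 196 (1987).

[MW89] C. Mœglin and J.-L. Waldspurger, Le spectre résiduel de GL(n), *Ann. Sci. ÉNS* 22 (1989).

[MW95] C. Mœglin and J.-L. Waldspurger, *Spectral Decomposition and Eisenstein Series*, Cambridge Univ. Press, 1995.

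[Mok] C. P. Mok, Endoscopic classification of representations of quasi-split unitary groups, *Mem. Amer. Math. Soc.* 235 (2015).
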